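\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\OEE}{{\mathcal O_{\mathcal E}}}
\newcommand{\oko}{{\mathcal O_{K_0}}}
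\newcommand{\gs}{\mathfrak S}
\newcommand{\gm}{\mathfrak M}
\newcommand{\gn}{\mathfrak N}
\newcommand{\gk}{\mathfrak K}
\newcommand{\gp}{\mathfrak P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\hM}{\widehat{\mathfrak M}}
\newcommand{\hN}{\widehat{\mathfrak N}}
\newcommand{\tE}{\widetilde E}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Ainf}{\mathbf A_{\mathrm{inf}}}
\newcommand{\acris}{\mathbf A_{\mathrm{cris}}}
\newcommand{\bcris}{\mathbf B_{\mathrm{cris}}}
\newcommand{\bst}{\mathbf B_{\mathrm{st}}}
\newcommand{\bdr}{\mathbf B_{\mathrm{dR}}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Integral semi-stable representations]{Integral semi-stable representations over arbitrary residue fields}
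\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ and ramification index $e$, with no condition on its residue field. We prove that integral semi-stable representations of $G_K$ are equivalent to Breuil-Kisin $G_K$-modules, and to log prismatic $F$-crystals. We also classify them, in all weights, by Breuil-Kisin modules with connections, and we find the exact precision to which integrality of the connection must be tested. In particular, for weights in $[0,h]$, testing on the special fibre is enough if and only if $e(h-1)<p-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorems}

Let $K$ be a CDVF (complete discrete valuation field) of mixed characteristic $(0,p)$, with residue field $k$, ramification index $e$ and Galois group $G_K$. When $k$ is perfect, the lattices in semi-stable representations of $G_K$ are classified by Breuil-Kisin $G_K$-modules \cite{Gao23}. Fields with imperfect residue field appear at the generic points of special fibres of formal schemes, and by purity \cite{DLMS} they control semi-stability of $p$-adic local systems.

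For $[k:k^p]<\infty$, Gao's integral theorem \cite[Thm. 1.1.3]{Gao20} asserts that integral semi-stable representations embed fully faithfully into Breuil-Kisin $G_K$-modules. He leaves two questions open \cite[Rem. 1.1.4, Rem. 4.4.5]{Gao20}. Is the functor essentially surjective? And what integrality properties does the connection have, beyond weights $\{0,1\}$? We answer both. Throughout the paper \emph{$p$ is any prime and $k$ is any field of characteristic $p$}.

\begin{theorem}[= Thm. \ref{thmGK}]\label{intro1}
The category of integral semi-stable representations of $G_K$ with non-negative Hodge-Tate weights is \emph{equivalent} to the category of Breuil-Kisin $G_K$-modules (cf. Def. \ref{defGK}).
\end{theorem}

\begin{rem}
\begin{enumerate}
\item One axiom in \cite[Def. 4.4.2]{Gao20} needs a correction: as written, it admits no non-zero object when $k$ is imperfect, cf. Rem. \ref{remaxiom}.
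\item For $[k:k^p]<\infty$, it is observed in \cite[Rem. 4.4.5]{Gao20} that a Breuil-Kisin $G_K$-module gives a \emph{potentially} semi-stable representation; see also \cite{Mon26}. That argument rests on Morita's theorems, whose proofs need a finite $p$-basis. We use instead a de Rham criterion valid for all $k$ (Prop. \ref{propdR}, extending \cite{Mor10}) and Ohkubo's monodromy theorem \cite{Ohk13}. We then remove the finite extension (Prop. \ref{propst}).
\end{enumerate}
\end{rem}

Our second theorem replaces the Galois action by a connection. Let $\gm$ be the Breuil-Kisin module of a semi-stable lattice, over $\gs=\oko[[u]]$, and let $E$ be the Eisenstein polynomial. The space $\gm/u\gm[1/p]$ carries a monodromy operator $\nabla_0=N$ and a connection, with one component $\nabla_i$ for each element of a $p$-basis. From the formal group with logarithm
\[
\ell(X)=\sum_{n\ge0}\Bigl(\prod_{r=0}^{n-1}\varphi^r\bigl(E/E(0)\bigr)\Bigr)X^{p^n}
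\]
we obtain explicit power series $\nabla_j^{\{a\}}$ in each $\nabla_j$, cf. Construction \ref{consop}. Here the Frobenius is the one which raises the lifted $p$-basis to the $p$-th power.

\begin{theorem}[= Thm. \ref{thmconn}, Thm. \ref{thmsharp}]\label{intro2}
Let $h\geq 1$. The functor $T\mapsto(\gm,\varphi,N,\nabla)$ is an equivalence from integral semi-stable representations with weights in $[0,h]$ to the Breuil-Kisin modules with connections, of height $\le h$, for which all $\nabla_j^{\{a\}}$ preserve $E^h\gm$. For every $K$, moreover:
\begin{enumerate}
\item The same condition modulo $E^m$ (where $m\geq 1$) characterizes the essential image if and only if $m(p-1)\ge h$. For $m=1$ it says that the operators $E\nabla_j$ act on $\gm/E\gm$.
\item Transversality, together with stability of $\varphi^*(\gm/u\gm)$ under $N$ and $\nabla$, characterizes the essential image if and only if $e(h-1)<p-1$.
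\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Transversality is automatic when $h=1$. For our choice of Frobenius, the case $h=1$, $N=0$ of Item (2) is the classification of crystalline lattices which underlies \cite[Thm. 1.1.5]{Gao20}.
\item It is asked in \cite[Rem. 4.4.5]{Gao20} whether $\nabla$ preserves $\gm/u\gm$. This fails for every imperfect $k$ (Example \ref{exkummer}), but $p\nabla$ always preserves it.
\item For a finite $p$-basis and $h\le p-2$, Moon \cite{Moo24} gives a classification by strongly divisible lattices. For $p$-adic fields, crystalline lattices with weights at most $p$ are described in \cite[\S4.3]{BM26} by connections over a larger coefficient ring. The bound $e(h-1)<p-1$ appears in Ozeki's work on torsion crystalline representations \cite{Oze}, for perfect $k$.
\end{enumerate}
\end{rem}

The operators $\nabla_j^{\{a\}}$ also give a formula for a prismatic descent datum.

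\begin{theorem}[= Thm. \ref{thmprism}]\label{intro3}
The categories in Thm. \ref{intro1} are equivalent to the category of effective $F$-crystals in vector bundles on the log prismatic site of $\cO_K$.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Following Bhatt-Scholze's theorem for crystalline lattices \cite{BS23}, the prismatic classification was obtained by Du-Liu \cite{DL} for perfect $k$, and by Du-Liu-Moon-Shimizu \cite[Thm. 4.1]{DLMS} for $[k:k^p]<\infty$.
\item The idea of using a formal group comes from Drinfeld \cite{Dri}, and our operators are analogues over $\gs$ of the twisted differential operators in \cite{GLQ}. The divisibility argument in Lem. \ref{lemdiff} is modelled on \cite[\S4]{GLS14}.
\item We do not treat the relative case.
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
In \S\ref{sec2}, we set up the period rings and state the results that we quote. In \S\ref{sec3}, we prove criteria for being de Rham and for being semi-stable. Thm. \ref{intro1}, Thm. \ref{intro2} and Thm. \ref{intro3} are proved in \S\ref{sec4}, \S\ref{sec5} and \S\ref{sec6} respectively.

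\subsection{Some notations and conventions}
Functors are covariant, and the cyclotomic character $\chi$ has weight $-1$. We write $\Rep_\Zp^{\st,\ge0}(G_K)$ and $\Rep_\Zp^{\st,[0,h]}(G_K)$ for the categories of stable lattices in semi-stable representations with the indicated weights.

Let $C$ be the completion of $\overline K$, with $|p|=1/p$. The rings $\Ainf=W(\cO_C^\flat)$, $\acris$, $\bcris^{(+)}$, $\bdr^{(+)}$ are Fontaine's rings of $C$; they carry a superscript $\nabla$ in \cite{Gao20}. Put $q=[\epsilon]$, $\mu=q-1$ and $t=\log q$, where $\epsilon$ generates $\Zp(1)$. Besides $\theta:\Ainf\to\cO_C$ we use the reduction $\nu:\Ainf\to W(\bar k)$. Both extend to $\bcris^+$ and kill $t$. The \emph{inertia group} is the kernel of the action of $G_K$ on $\bar k$.

Multi-indices have finite support. We put $x^{[a]}=x^a/a!$ and $x^{\underline a}=\prod_j x_j(x_j-1)\cdots(x_j-a_j+1)$. A family tends to $0$ if each neighbourhood of $0$ contains all but finitely many of its members.

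\section{Fontaine modules and Breuil-Kisin modules}\label{sec2}
In this section, we fix the choices needed to define Breuil-Kisin modules, and we describe the Galois action on a Fontaine module by a Taylor series.

\subsection{Base fields}
Fix a Cohen subring $\oko\subset\cO_K$, a lift $(t_i)_{i\in I}\subset\oko$ of a $p$-basis of $k$, and a uniformizer $\pi$ of $K$ with minimal polynomial $E\in\oko[u]$. The map $\mathbb Z[t_i:i\in I]\to\oko$ is $p$-adically formally \'etale. The derivations $\partial_i=t_i\partial/\partial t_i$ extend to $K$, they commute, and $\partial_if\to0$ for each $f$ (cf. \cite[\S1]{Ohk13}). Put
\[
\gs=\oko[[u]],\qquad J=I\sqcup\{0\},\qquad t_0=u,\qquad \partial_0=u\,\partial/\partial u .
\]

\begin{defn}
A \emph{frame} consists of a Frobenius lift $\varphi$ on $\oko$, extended by $\varphi(u)=u^p$, and a $\varphi$-equivariant continuous map $\iota:\gs\to\Ainf$ such that $\theta\iota$ is the inclusion on $\oko$ and $\iota(u)=[\pi^\flat]$ for a system of $p$-power roots $\pi^\flat$ of $\pi$. It is a \emph{Kummer frame} if $\varphi(t_i)=t_i^p$ and $\iota(t_i)=[t_i^\flat]$ for all $i$.
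\end{defn}

Kummer frames exist by formal \'etaleness. When $I$ is finite, every $\varphi$ belongs to a frame, and this is the setting of \cite[\S2.1]{Gao20}. Fix a frame, and view $\gs$ inside $\Ainf$. The completed colimit of $\oko$ along $\varphi$ is $W(k^{\rm pf})$, so $\iota$ extends to $\gs_\KK=W(k^{\rm pf})[[u]]$. Put
\[
\KK_0=W(k^{\rm pf})[1/p],\qquad \KK=\theta(\gs_\KK)[1/p]\subset C .
\]
Then $\KK$ is a CDVF containing $K$, with perfect residue field and uniformizer $\pi$, and $G_\KK$ is a closed subgroup of $G_K$. Let $G_\infty\subset G_\KK$ be the Galois group of $\KK(\pi^{1/p^\infty})$. It is the pointwise stabilizer of $\gs$ in $G_K$.

\begin{notation}
Define $c_0(g)\in\Zp$ by $g(u)=q^{c_0(g)}u$. In a Kummer frame, define $c_j(g)$ in the same way for all $j\in J$. Then $c(gg')=c(g)+\chi(g)c(g')$. Adjoining $p^n$-th roots of $d$ of the elements $\pi,t_i$ gives an extension of degree $p^{nd}$, so
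\begin{equation}\label{eqc}
c:G_K/G_\infty\longrightarrow\mathbb Z_p^{J}
\end{equation}
is a homeomorphism. With $\partial_c=\sum_jc_j\partial_j$ we have, in $\bcris^+$,
\begin{equation}\label{eqringtaylor}
g(f)=\sum_{n\ge0}t^{[n]}\partial_{c(g)}^nf\qquad(f\in K_0[u]).
\end{equation}
Indeed, $t^{[n]}\to0$ in $\acris$, and on $\oko[u]$ both sides are ring maps which agree on the $t_j$ and modulo the PD ideal $\Ker\theta$.
\end{notation}

We use Tate's theorem \cite{Tat67} in the following form: $H^0(G_\KK,C(r))=H^1(G_\KK,C(r))=0$ for $r\ne0$, and $\log\chi\neq0$ in $H^1(G_\KK,C)$. We also use the Ax-Sen-Tate theorem freely.

\begin{defn}\label{defflat}
Let $V$ be a $p$-adic representation of a closed subgroup $G\subset G_K$. A $\bdr^+$-lattice $\Xi\subset\bdr\otimes V$ is \emph{$G$-flat} if it is $G$-stable and $\Xi/t\Xi$ has a $G$-invariant $C$-basis.
\end{defn}

For $G=G_\KK$ such a basis lifts uniquely to an invariant basis of $\Xi$, by Tate's theorem. So a $G_\KK$-flat lattice exists exactly when $V|_{G_\KK}$ is de Rham, and it is then \emph{unique}, equal to $\bdr^+\otimes_\KK D_\dR(V|_{G_\KK})$.

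\subsection{Fontaine rings}
We recall the period rings of $K$ from \cite[\S\S3--4]{Ohk13}. Let $\cO\acris$ be the $p$-adically completed PD envelope of $\oko\otimes_{\mathbb Z}\Ainf\to\cO_C/p$, compatible with the divided powers of $p$. Let $s:\oko\to\cO\acris$ be the map from the first factor; its image is $G_K$-invariant. Put $y_i=s(t_i)/\iota(t_i)-1$. Then $\cO\acris$ is the completed PD polynomial ring over $\acris$ in the $y_i$. Put
\[
\cO\bst^+=\cO\acris[1/p][\fu],\qquad \cO\bst=\cO\bst^+[1/t],\qquad g(\fu)=\fu+c_0(g)t,\quad\varphi(\fu)=p\fu .
\]
Similarly $\cO\bdr^+$ consists of the series $\sum b_ay^a$ over $\bdr^+$ whose coefficients tend to $0$ in each degree, and $\cO\bdr=\cO\bdr^+[1/t]$.

\begin{rem}\label{remup}
It is customary to adjoin $\fu_p=\log[p^\flat]$ instead of $\fu$. This gives the same ring with $G_K$-action. To see this, let $v=(\pi^\flat)^e/p^\flat$ and choose $v_0\in\oko$ congruent to $\pi^e/p$ modulo $\pi$. The series $\log([v]/s(v_0))$ converges in $\cO\acris[1/p]$, and $e^{-1}(\fu_p+\log([v]/s(v_0)))$ transforms like $\fu$.
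\end{rem}

The spaces $D_\st(V)=(\cO\bst\otimes V)^{G_K}$ and $D_\dR(V)=(\cO\bdr\otimes V)^{G_K}$ have dimension at most $\dim V$, over $K_0$ and $K$ respectively. In case of equality $V$ is called semi-stable, resp. de Rham, and a basis of this space is then a basis over the period ring. These notions are independent of choices, and semi-stability may be tested after a finite unramified extension.

\begin{theorem}[{\cite[Main Theorem]{Ohk13}}]\label{thmohk}
Every de Rham representation of $G_K$ becomes semi-stable over a finite extension of $K$.
\end{theorem}

The derivations $\nabla_i=(1+y_i)\partial/\partial y_i$ and $\nabla_0=N=-\partial/\partial\fu$ commute with $G_K$, and so act on $D_\st(V)$. Let $\spe:\cO\bst\to\bcris$ be the $\varphi$-equivariant specialization at $y=0$, $\fu=0$. It satisfies $\spe\circ s=\iota$.

\begin{lemma}\label{lemtaylor}
Let $V$ be semi-stable, and put $D=\spe(D_\st(V))\subset\bcris\otimes V$.
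\begin{enumerate}
\item $\spe:D_\st(V)\to D$ is bijective and $\bcris\otimes_{K_0}D=\bcris\otimes V$. The operators $\nabla_j$, transported to $D$, tend to $0$ pointwise.
\item $D$ and $D_\st(V)$ span the same $\cO\bst^+$-module.
\item $\bcris^+\otimes D$ is $G_K$-stable, and $G_K$ fixes $D$ modulo $\Ker\theta$ and modulo $\Ker\nu$.
\item In a Kummer frame, with $\nabla_c=\sum_jc_j\nabla_j$, every $x\in D$ satisfies
\begin{equation}\label{eqtaylor}
g(x)=\sum_{n\ge0}t^{[n]}\nabla_{c(g)}^nx .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A basis specializes to a basis, which gives the first assertions. For $x\in D_\st(V)$, Taylor's formula in $\cO\bst\otimes V$ reads
\[
x=\sum_{a,b}y^{[a]}(-\fu)^{[b]}\spe(\nabla^{\underline a}N^bx),\qquad
\spe(x)=\sum_{a,b}\Bigl(\frac{-y}{1+y}\Bigr)^{[a]}\fu^{[b]}\nabla^{\underline a}N^bx,
\]
where $a\in\NN^{(I)}$ and only finitely many $b$ occur. The coefficients in the first series tend to $0$ in some $t^{-r}\bcris^+\otimes V$. Their coordinates in a basis of $D$ lie in $K_0$ and tend to $0$ in some $t^{-r'}\bcris^+$, hence in $K_0$. This proves (1), and the two series prove (2).

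Specialize the equality $gx=x$ at $y_i=g(\iota t_i)/\iota(t_i)-1$ and $\fu=-c_0(g)t$. This kills $g(y_i)$ and $g(\fu)$. So $g(\spe\,x)$ is the value of the first series at this point, whose coordinates are killed by $\theta$ and $\nu$. This proves (3). In a Kummer frame the point has $y_i=q^{c_i(g)}-1$, and the resulting series equals \eqref{eqtaylor}, as one checks in $\bdr^+\otimes D$.
\end{proof}

\subsection{Breuil-Kisin modules}\label{subBK}
A \emph{Breuil-Kisin module of height $\le h$} is a finite free $\gs$-module $\gm$ with a semi-linear map $\varphi$ such that $\gm^*:=\gs\cdot\varphi(\gm)\simeq\varphi^*\gm$ contains $E^h\gm$. We attach to it
\begin{gather*}
\hM=\Ainf\otimes_\gs\gm,\qquad M=\varphi(\hM)=\Ainf\otimes_\gs\gm^*,\qquad \Xi=\bdr^+\otimes M,\\
T(\gm)=(W(C^\flat)\otimes_\gs\gm)^{\varphi=1},\qquad D(\gm)=\gm/u\gm[1/p].
\end{gather*}
The group $G_\infty$ acts on $T(\gm)$, and $M$ is a Breuil-Kisin-Fargues module.

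\begin{theorem}[{\cite[Lem. 4.26, Thm. 4.28]{BMS18}}]\label{thmfargues}
We have $M[1/\mu]=\Ainf[1/\mu]\otimes T(\gm)$. The functor $M\mapsto(T,\Xi)$ is fully faithful on finite free Breuil-Kisin-Fargues modules.
\end{theorem}

In particular $\bdr^+\otimes\gm=\bdr^+\otimes T(\gm)$, since $\varphi^{-1}(\mu)$ is a unit of $\bdr^+$. Also, if $G_K$ acts on $T(\gm)$ and preserves $\Xi$, then it preserves $\hM$. The same holds with $p$ inverted.

Let $\cA$ be the ring of functions on the open unit disc over $K_0$, and put
\[
\lambda_n=\prod_{r=0}^{n-1}\varphi^r(E/E(0)),\qquad\lambda=\lim_n\lambda_n\in\cA,\qquad\tE=pE/E(0).
\]
There is a unique $\varphi$-equivariant section $D(\gm)\to\cA\otimes\gm$, and it gives
\begin{equation}\label{eqdwork}
\cA[1/\varphi(\lambda)]\otimes_{K_0}D(\gm)=\cA[1/\varphi(\lambda)]\otimes_\gs\gm^* .
\end{equation}
Over $\KK$ this is \cite[Lem. 1.2.6]{Kis06}, and the recursion which determines the section shows that its coefficients lie in $K_0$. Let $\gs_\dR=K[[u-\pi]]\subset\bdr^+$ be the $E$-adic completion of $\gs[1/p]$; a subscript $\dR$ denotes base change to it. The ring in \eqref{eqdwork} maps to $\gs_\dR$ and to $\bcris^+$. Hence
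\[
\gm^*_\dR=\gs_\dR\otimes D(\gm),\qquad \bcris^+\otimes M=\bcris^+\otimes D(\gm).
\]

We need the following results over $\KK$, where the residue field is perfect.

\begin{theorem}\label{thmperfect}
\begin{enumerate}
\item \cite[1.3.13, 2.1.12]{Kis06} On Breuil-Kisin modules over $\gs_\KK$, the functor $T(-)$ to $\Rep_\Zp(G_\infty)$ is fully faithful. Base change to $\varphi$-modules over $\cA_\KK$ is fully faithful up to isogeny.
\item \cite[\S1.2, 2.1.5, 2.1.15]{Kis06} Every $T\in\Rep_\Zp^{\st,[0,h]}(G_\KK)$ is $T(\gm_\KK)$ for some $\gm_\KK$ of height $\le h$. For $V=T[1/p]$ one has, inside $\bdr\otimes V$,
\[
D(\gm_\KK)=\spe(D_\st(V)),\qquad \gm_{\KK,\dR}=\Fil^0\bigl(\KK((u-\pi))\otimes_\KK D_\dR(V)\bigr).
\]
\item \cite[Thm. 1.1.11]{Gao23} Thm. \ref{intro1} holds for $\KK$.
\end{enumerate}
\end{theorem}

Let $\OEE$ be the $p$-adic completion of $\gs[1/u]$. The fields $k((u))$ and $k^{\rm pf}((u))$ have the same completed perfection, so \'etale $\varphi$-modules over $\OEE$ are equivalent to $\Zp$-representations of $G_\infty$. Since $\gs=\OEE\cap\gs_\KK$, Item (1) implies that
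\begin{equation}\label{eqff}
\gm\mapsto T(\gm)\in\Rep_\Zp(G_\infty)\ \text{ is fully faithful}
\end{equation}
over $\gs$ as well; this is the argument of \cite[Prop. 4.2.7]{Gao20}.

\section{Criteria for de Rham and semi-stable representations}\label{sec3}
In this section, we descend the de Rham property from $\KK$ to $K$, and we descend semi-stability from a finite extension of $K$.

\subsection{De Rham representations}
Let $F$ and $L$ be the completions of $K(\mu_{p^\infty})$ and of $K(\mu_{p^\infty},t_i^{1/p^\infty}:i\in I)$. Define $F_0$ and $L_0$ likewise from $K_0$. The group $\Gamma=G_F/G_L$ is open in $\mathbb Z_p^I$, and $G_K$ acts on it by conjugation through $\chi$.

The monomials $\prod_it_i^{\alpha_i}$ with $\alpha_i\in\mathbb Z[1/p]\cap[0,1)$ form an orthonormal basis of $L_0$ over $F_0$. Their products with $\pi^r$, for $0\le r<[L:L_0]$, form a topological $F_0$-basis of $L$ consisting of eigenvectors for $\Gamma$. Let $\|\cdot\|$ be the norm for which this basis is orthonormal. It is submultiplicative, $\Gamma$-invariant and equivalent to $|\cdot|$. For $\Gamma'\subset\Gamma$ open, the non-trivial eigenspaces of $\Gamma'$ span a closed $G_K$-stable complement $L^\perp$ of $L^{\Gamma'}$.

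The next lemma treats all the variables at once, which lets the Tate-Sen method work for infinite $I$. We write $d$ for the differential on cochains, and give cochains the supremum norm.

\begin{lemma}\label{lemhomotopy}
For every continuous map $f:\Gamma'\to L^\perp$ there is $b\in L^\perp$ with $\|b\|\le p\|f\|$ and $\|f-db\|\le p\|df\|$.
\end{lemma}

\begin{proof}
For each non-trivial character $\psi$ of $\Gamma'$ occurring in $L$, choose $\tau_\psi$ such that $\psi(\tau_\psi)=\zeta_p$. Put $b=\sum_\psi f_\psi(\tau_\psi)/(\zeta_p-1)$, where $f_\psi$ is the $\psi$-component. The sum converges because $f$ has compact image. The estimates follow from $|\zeta_p-1|\ge1/p$ and the identity
$(\tau_\psi-1)f(\tau)-(\tau-1)f(\tau_\psi)=df(\tau_\psi,\tau)-df(\tau,\tau_\psi)$.
\end{proof}

\begin{prop}\label{propdR}
Let $V$ be a $p$-adic representation of $G_K$, and let $\Xi\subset\bdr\otimes V$ be a $G_K$-stable lattice which is $G_\KK$-flat. Then $\Xi$ is $G_K$-flat and $V$ is de Rham.
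\end{prop}

\begin{proof}
Put $W=\Xi/t\Xi$ and $n=\dim V$.

\textbf{Step 1:} \emph{$W$ descends to $F$.} The field $L$ is the completed cyclotomic extension of a CDVF with perfect residue field. So $W=C\otimes_LW_L$ with $W_L=W^{G_L}$, by \cite{Sen80}. Choose a basis of $W_L$, and $\Gamma'$ so small that the cocycle $U:\Gamma'\to\GL_n(L)$ satisfies $\|U-1\|\le p^{-3}$.

Write $U=1+U'+U''$ according to $L=L^{\Gamma'}\oplus L^\perp$, and put $\eta=\|U''\|$. The cocycle relation gives $\|dU''\|\le p^{-3}\eta$. Apply Lem. \ref{lemhomotopy} to $U''$, and change the basis by $1-b$. The new cocycle differs from $1+U'$ by at most $\eta/p$. Iterating, we obtain a basis in which $U$ has entries in $L^{\Gamma'}$ and $\|U-1\|\le p^{-3}$.

Let $W'$ be the $L^{\Gamma'}$-span of this basis. On vectors with coordinates in the $\psi$-eigenspace of $L$, for $\psi\ne1$, the operator $\tau_\psi-1$ multiplies norms by $|\zeta_p-1|$. Therefore
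\[
W'=\{w\in W_L:\ p^{-r}(\tau-1)^rw\to0\ \text{ as } r\to\infty,\text{ for all }\tau\in\Gamma'\},
\]
and $W'$ is $G_K$-stable. For $\tau\in\Gamma'$, extend $\log\tau|_{W'}$ linearly to $W$. It satisfies $g(\log\tau)g^{-1}=\chi(g)\log\tau$. Its entries in a $G_\KK$-invariant basis of $W$ thus lie in $C(-1)^{G_\KK}=0$. So $\Gamma'$ acts trivially on $W'$. By Hilbert 90, $W=C\otimes_FW_F$ with $W_F=W^{G_F}$.

\textbf{Step 2:} \emph{$W$ descends to $K$.} Let $Q_r,K_r,\KK_r$ be obtained from $\Qp,K,\KK$ by adjoining $\mu_{p^r}$. Let $Q$ and $\mathbb F$ be the completions of $\bigcup Q_r$ and $\bigcup\KK_r$. For $r\gg0$,
\[
F=K_r\widehat\otimes_{Q_r}Q,\qquad \mathbb F=\KK_r\widehat\otimes_{Q_r}Q .
\]
This is clear for $K_0$ and $\KK_0$, and it passes to finite extensions because their degrees stabilize along the tower. Hence $W^{G_{\mathbb F}}=\KK_r\widehat\otimes_{K_r}W_F$. Take invariants under the Galois group of $Q/Q_r$, using a Banach basis of $\KK_r$ over the discretely valued field $K_r$. We get $W^{G_{\KK_r}}=\KK_r\otimes_{K_r}W^{G_{K_r}}$. So $W^{G_{K_r}}$ has dimension $n$, and $\Xi$ is $G_K$-flat by Hilbert 90.

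\textbf{Step 3:} \emph{$\Xi$ descends to $K[[t]]$.} By Step 2 we may now assume that the frame is Kummer. View $K\subset\KK\subset\bdr^+$. Formula \eqref{eqringtaylor} extends to $f\in K$ by Hensel's lemma, so $K[[t]]$ is $G_K$-stable. Let $D_K\subset\Xi^{G_\KK}$ be the $K$-space which lifts $W^{G_K}$. We claim that $\Xi_0=K[[t]]\otimes_KD_K$ is $G_K$-stable.

Let $X_g$ be the matrix of $g$ in a basis of $D_K$. It is $1$ modulo $t$, and it is $1$ for $g\in G_\KK$. Its entries are fixed by the normal subgroup $G_L\subset G_\KK$. Suppose that they lie in $K[t]+t^r\bdr^+$, with $r\ge1$. The coefficient of $t^r$ in any one entry then defines a continuous cocycle
\[
f:G_K/G_L\longrightarrow(L/K)(r)=L^\perp(r)\oplus(F/K)(r)
\]
which vanishes on $G_\KK$; here $L^\perp$ is formed for $\Gamma$. It suffices to show that $f=0$.

By Lem. \ref{lemhomotopy}, $\Gamma$ has no $H^0$ or $H^1$ in $L^\perp$. So the first component of $f$ is the coboundary of an element of $C(r)^{G_\KK}=0$. For the second component, note that
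\[
(F/K)^{G_K}=0,\qquad (F/K)(r')^{G_\KK}=0\quad(r'\ge1).
\]
Indeed, the coboundary of a lift of an invariant class is a $K$-valued cocycle of an open subgroup of $\mathbb Z_p^\times$. In the first case it is a multiple of $\log\chi$, and in the second it is already a coboundary in $K(r')$. In both cases Tate's theorem shows that the class is zero. Now $f|_\Gamma$ is a $G_K$-equivariant homomorphism, so it takes values in $(F/K)(r-1)^{G_K}=0$. Thus $f$ is a cocycle of the abelian group $G_K/G_F$ which vanishes on the image of $G_\KK$. Its values lie in $(F/K)(r)^{G_\KK}=0$. This proves the claim.

\textbf{Step 4:} \emph{$V$ is de Rham.} For $\tau\in\Gamma$, the series $\log\tau$ converges $t$-adically on $\Xi_0$. The operator $t^{-1}\log\tau$ commutes with $G_\KK$, so it preserves $\Xi_0^{G_\KK}=D_K$. It is additive and continuous in $\tau$. Hence it equals $\sum_ic_i(\tau)\nabla_i$, where the $\nabla_i$ are commuting derivations of $D_K$ over $\partial_i$ which tend to $0$ pointwise. For $x\in D_K$, the element
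\[
\exp\Bigl(\sum_{i\in I}\log(1+y_i)\nabla_i\Bigr)x\in\cO\bdr^+\otimes\Xi
\]
is fixed by $G_F$ and by $G_\KK$, hence by an open subgroup of $G_K$. Its average over the cosets is $G_K$-invariant and has the same image in $W$ as $x$. So $\dim_KD_\dR(V)=n$.
\end{proof}

\subsection{Semi-stable representations}
For perfect $k$, criteria of the following kind are studied in \cite{Du19}. The difficulty here is a purely inseparable residue extension. A descent of semi-stability along such extensions, in a geometric setting, is carried out in \cite{GY}.

\begin{prop}\label{propst}
Let $V$ be a $p$-adic representation of $G_K$, and let $M$ be the $\Ainf$-span of a basis of $\bcris\otimes V$. Suppose that
\begin{enumerate}
\item $M$ is $G_K$-stable, and the inertia group acts trivially on $W(\bar k)\otimes M$;
\item for some finite Galois extension $K'/K$, the module $\cO\mathbf B^+_{\st,K'}\otimes M$ has a $G_{K'}$-invariant basis.
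\end{enumerate}
Then $V$ is semi-stable.
\end{prop}

\begin{proof}
After an unramified extension of $K$, the residue extension $k'/k$ is purely inseparable. Then $G_K/G_{K'}$ has representatives in the inertia group.

Let $\cO_{K_0'}$ be the Cohen subring used for $K'$. For $r\gg0$ the $p^r$-th power map sends $k'$ into $k$. Lift it to $\psi:\cO_{K_0'}\to\oko$. Composing $\psi$ with a large power of $\varphi$, and increasing $r$ accordingly, we arrange that $\psi(x)\equiv x^{p^r}$ modulo $p\cO_C$. Then
\[
\psi\otimes\varphi^r:\cO_{K_0'}\otimes\Ainf\longrightarrow\oko\otimes\Ainf
\]
covers the $r$-th power of Frobenius on $\cO_C/p$, so it extends to the completed PD envelopes. Sending $\fu_p$ to $p^r\fu_p$ (cf. Rem. \ref{remup}), we obtain a $G_{K'}$-equivariant ring map $\cO\mathbf B^+_{\st,K'}\to\cO\bst^+$ which extends $\varphi^r$ on $\Ainf$.

The basis in (2) is carried to a $G_{K'}$-invariant basis $x_1,\dots,x_n$ of $\cO\bst^+\otimes\varphi^r(M)$, and $\varphi^r(M)$ still satisfies (1). The map $\nu\circ\spe:\cO\bst^+\to W(\bar k)[1/p]$ is invariant under inertia. So $x_l$ and its average over $G_K/G_{K'}$ have the same image in $W(\bar k)[1/p]\otimes\varphi^r(M)$. These images form a basis. The averages are therefore $n$ linearly independent elements of $D_\st(V)$.
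\end{proof}

\section{Breuil-Kisin $G_K$-modules}\label{sec4}
In this section, we attach a Breuil-Kisin module over $\gs$ to a semi-stable lattice, and then prove Thm. \ref{intro1}. The frame is arbitrary.

\subsection{From Fontaine modules to modules over $\gs$}
The proof of the next proposition follows \cite[\S1.3]{Kis06} and \cite[\S4]{BT08}.

\begin{prop}\label{propkisin}
Let $T\in\Rep_\Zp^{\st,[0,h]}(G_K)$ and $V=T[1/p]$. There is a Breuil-Kisin module $\gm$ over $\gs$, of height $\le h$, with $T(\gm)=T|_{G_\infty}$ and $D(\gm)=\spe(D_\st(V))$.
\end{prop}

\begin{proof}
Put $D=\spe(D_\st(V))$. Specialization at $y=0$ shows that $V|_{G_\KK}$ is semi-stable. Let $\gm_\KK$ be as in Thm. \ref{thmperfect}(2). Then $D(\gm_\KK)=\KK_0\otimes D$, and
\[
D_\dR(V|_{G_\KK})=\KK\otimes_{K_0}\exp(-\log(u/\pi)N)D .
\]
The Hodge filtration on this space is defined over $K$. Indeed, after extension to $C$, its $r$-th step is the image of $(\bdr^+\otimes D)\cap(t^r\bdr^+\otimes V)$ in $C\otimes_{K_0}D$. This subspace is $G_K$-stable, and $G_K$ acts only on the factor $C$ by Lem. \ref{lemtaylor}(3).

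By \eqref{eqdwork}, $\cA_\KK\otimes\gm_\KK$ is a modification of $\cA_\KK\otimes D$ at the points $\varphi^r(E)=0$, $r\ge0$. The lattice at $E=0$ is defined over $\gs_\dR$, by the above and Thm. \ref{thmperfect}(2). The other lattices are its Frobenius pullbacks. So the modification descends to a vector bundle on the open disc over $K_0$, which is free by Lazard's theorem. We obtain a free $\varphi$-module $\cM$ over $\cA$, of height $\le h$, with $\cM/u\cM=D$ and $\cA_\KK\otimes\cM=\cA_\KK\otimes\gm_\KK$.

Let $\cR$ and $\cR^{\rm bd}$ be the Robba ring over $K_0$ and its bounded subring. The $\varphi$-module $\cR\otimes\cM$ becomes \'etale over $\KK_0$, so it is semistable of degree $0$. By the slope filtration theorem \cite[Thm. 1.7.1]{Ked08}, which allows any residue field, it comes from an \'etale $\varphi$-module over $\cR^{\rm bd}$. We have $\GL_n(\cR)=\GL_n(\cA)\GL_n(\cR^{\rm bd})$ by \cite[Prop. 6.5]{Ked04}, so this module and $\cM$ have a common basis. Let $\cM^b$ be the span of that basis over $\cA\cap\cR^{\rm bd}=\gs[1/p]$.

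Let $\mathcal L$ be an \'etale $\OEE$-lattice in $\OEE\otimes\cM^b$. The $\gs$-module $\mathcal L\cap\cM^b$ is finite and reflexive, hence free, and it spans both $\mathcal L$ and $\cM^b$. It has height $\le h$ because $\gs=\gs[1/p]\cap\OEE$. Thm. \ref{thmperfect}(1) now gives $\gs_\KK\otimes\cM^b=\gm_\KK[1/p]$. Thus $\OEE\otimes\cM^b$ corresponds to $V|_{G_\infty}$. Take for $\mathcal L$ the lattice corresponding to $T$, and put $\gm=\mathcal L\cap\cM^b$.
\end{proof}

\subsection{The equivalence}

\begin{defn}\label{defGK}
A \emph{Breuil-Kisin $G_K$-module} is a Breuil-Kisin module $\gm$ together with a continuous semi-linear $G_K$-action on $\hM$, commuting with $\varphi$, such that
\begin{enumerate}
\item $G_\infty$ fixes $\gm\subset\hM$;
\item $G_K$ fixes $\gm/u\gm\subset W(\bar k)\otimes_{\Ainf}\hM$.
\end{enumerate}
\end{defn}

\begin{rem}\label{remaxiom}
In \cite[Def. 4.4.2]{Gao20}, Axiom (1) is imposed for the Galois group of the totally ramified extension $K_\infty=K(\pi^{1/p^\infty})$. If that group fixes a non-zero $\gm$, then it fixes $\iota(\oko)$. So $\theta\varphi^{-1}\iota(\oko)$ lies in the completion of $K_\infty$, and on residue fields this gives $k^{1/p}\subset k$. Hence the group must be replaced by $G_\infty$ when $k$ is imperfect. For perfect $k$ the two groups coincide.
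\end{rem}

\begin{theorem}\label{thmGK}
The functor $\gm\mapsto(W(C^\flat)\otimes\hM)^{\varphi=1}$ is an equivalence from Breuil-Kisin $G_K$-modules to $\Rep_\Zp^{\st,\ge0}(G_K)$. Height $\le h$ corresponds to weights in $[0,h]$.
\end{theorem}

\begin{proof}
\textbf{Part 1:} from lattices to modules. Let $T$ and $\gm$ be as in Prop. \ref{propkisin}. By Lem. \ref{lemtaylor}(3), $\Xi=\bdr^+\otimes D(\gm)$ is $G_K$-stable. So $\hM\subset W(C^\flat)\otimes T$ is $G_K$-stable by Thm. \ref{thmfargues}. The induced action is continuous, commutes with $\varphi$ and satisfies Axiom (1). Axiom (2) follows from Lem. \ref{lemtaylor}(3).

\textbf{Part 2:} from modules to lattices. Let $\gm$ be a Breuil-Kisin $G_K$-module, with $G_K$-representations $T=T(\gm)$ and $V=T[1/p]$. Then $\gs_\KK\otimes\gm$ is a Breuil-Kisin $G_\KK$-module. By Thm. \ref{thmperfect}, $T|_{G_\KK}$ is semi-stable with Breuil-Kisin module $\gs_\KK\otimes\gm$. Thus $\Xi$ is $G_\KK$-flat. It is also $G_K$-stable. By Prop. \ref{propdR}, it is $G_K$-flat and $V$ is de Rham.

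By Thm. \ref{thmohk}, $V$ is semi-stable over a finite Galois extension $K'$. Its weights are non-negative, since $\Xi\subset\bdr^+\otimes V$. Choose a frame for $K'$, and let $\gm'$ be the module given by Prop. \ref{propkisin}, with its $M'$ and $\Xi'$. Both $\Xi$ and $\Xi'$ are $G_{\KK'}$-flat, so they are equal. Hence $M=M'$ by Thm. \ref{thmfargues}. Now Lem. \ref{lemtaylor}(2) for $K'$ gives Hypothesis (2) of Prop. \ref{propst}, and Axiom (2) gives Hypothesis (1). So $V$ is semi-stable.

Finally, the functor is fully faithful by \eqref{eqff}, because $\hM\subset W(C^\flat)\otimes T$ is $G_K$-equivariant. The assertion on weights can be checked over $\KK$, where it follows from Thm. \ref{thmperfect}(2).
\end{proof}

\section{Breuil-Kisin modules with connections}\label{sec5}
In this section, we prove Thm. \ref{intro2}. From now on the frame is a Kummer frame, and $h\ge1$.

\subsection{Modules with connections}

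\begin{defn}
An object of $\Mod^h_\gs(\varphi,N,\nabla)$ is a Breuil-Kisin module $\gm$ of height $\le h$, together with commuting additive operators $(\nabla_j)_{j\in J}$ on $D=D(\gm)$, such that for $f\in K_0$ and $x\in D$,
\[
\nabla_j(fx)=\partial_j(f)x+f\nabla_jx,\qquad\nabla_j\varphi=p\varphi\nabla_j,\qquad\nabla_jx\to0 .
\]
\end{defn}

Thus $N=\nabla_0$ is a monodromy operator, and $\nabla=\sum_{i\in I}\nabla_i\otimes d\log t_i$ is an integrable connection, as in \cite[Def. 3.2.2]{Gao20}. Quasi-nilpotence is automatic. Indeed, if $H_j$ is the matrix of $\nabla_j$ in some basis, then its matrix in $\varphi^r$ of that basis is $p^r\varphi^r(H_j)$. For $r\gg0$ these matrices are all divisible by $p$. So there is a lattice preserved by all $\nabla_j$ on which each $\nabla_j^{\underline p}$ is divisible by $p$. It follows that $\nabla^{\underline a}x\to0$.

Prop. \ref{propkisin} and Lem. \ref{lemtaylor} define a functor
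\begin{equation}\label{eqfunctor}
\Rep_\Zp^{\st,[0,h]}(G_K)\longrightarrow\Mod^h_\gs(\varphi,N,\nabla).
\end{equation}
It is fully faithful by \eqref{eqff} and \eqref{eqtaylor}.

\begin{construction}\label{consop}
Extend the $\nabla_j$ by the Leibniz rule to $\gm^*_\dR=\gs_\dR\otimes D$ and to $\gm_\dR[1/E]$. Let $P=\sum P_bZ^b$ be a power series in finitely many of the variables $(Z_j)_{j\in J}$, with $P_b\in E^{|b|}\bdr^+$. For $x\in\gm^*_\dR$, put
\[
P(\nabla)x=\sum_bP_b\nabla^bx\in\Xi ,
\]
with the coefficients on the left. Let $\ell(X)=\sum_{n\ge0}\lambda_nX^{p^n}$, and let $\ell^{-1}\in K_0[u][[X]]$ be its inverse for composition. Put $\rho(Z)=\ell^{-1}(p\lambda Z)$. For $a\in\NN^{(J)}$, define
\[
\nabla^{\{a\}}=\Bigl(\prod_j\rho(Z_j)^{a_j}\Bigr)(\nabla):\ \gm^*_\dR\longrightarrow E^{|a|}\gm^*_\dR .
\]
For $a\in\NN$, we write $\nabla_j^{\{a\}}$ for the operator given by $\rho(Z_j)^a$.
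\end{construction}

\begin{defn}
Put $\gn=E^h\gm$, so that $E^h\gm^*\subset\gn\subset\gm^*$. Call $\gm$ \emph{transversal} if every $E\nabla_j$ preserves $\gm_\dR$. For $m\geq 1$, consider the following conditions.
\begin{itemize}
\item[$(\mathrm I)$] $\nabla_j^{\{a\}}\gn\subset\gn$ for all $j\in J$ and $a\ge1$.
\item[$(\mathrm I_m)$] $\nabla_j^{\{a\}}\gn\subset\gn+E^m\gn_\dR$ for all $j\in J$ and $a\ge1$.
\item[$(\mathrm S)$] $\gm$ is transversal, and every $\nabla_j$ preserves $\gm^*/u\gm^*=\varphi^*(\gm/u\gm)\subset D$.
\end{itemize}
\end{defn}

Condition $(\mathrm I_m)$ only involves the indices $a<h+m$ and the powers $\nabla_j^b$ with $b<h+m$. Note also the identity
\begin{equation}\label{eqpower}
E^{b+1}\nabla_j^{b+1}=(E\nabla_j-b\,\partial_jE)\,E^b\nabla_j^b .
\end{equation}
It shows that, for transversal $\gm$, the operators $E^b\nabla_j^b$ preserve each $E^r\gm_\dR$.

\begin{lemma}\label{lemI1}
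$(\mathrm I_1)$ holds if and only if $E\nabla_j\gm\subset\gm+E\gm_\dR$ for all $j$. In particular, each $(\mathrm I_m)$ implies transversality.
\end{lemma}

\begin{proof}
We have $p\lambda\nabla_j=\sum_n\lambda_n\nabla_j^{\{p^n\}}$, so both conditions imply transversality. Since $\ell(X)\equiv X$ modulo $E$, we then have $\nabla_j^{\{a\}}\equiv(p\lambda/E)^aE^a\nabla_j^a$ on $\gn_\dR/E\gn_\dR$. The value of $p\lambda/E$ at $\pi$ is a unit of $\cO_K$. By \eqref{eqpower}, $(\mathrm I_1)$ therefore says that each $E\nabla_j$ preserves $\gn/E\gn$. Conclude by $E\nabla_j(E^hx)=E^h(E\nabla_j+h\,\partial_jE)x$.
\end{proof}

\begin{prop}\label{proprational}
Let $\gm$ be transversal. Then \eqref{eqtaylor} extends the action of $G_\infty$ on $V=T(\gm)[1/p]$ to a semi-stable action of $G_K$, and $\spe(D_\st(V))=D$ compatibly with the $\nabla_j$. The object $\gm$ is in the essential image of \eqref{eqfunctor} if and only if $T(\gm)\subset V$ is $G_K$-stable.
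\end{prop}

\begin{proof}
By \eqref{eqringtaylor} and the Leibniz rule, \eqref{eqtaylor} defines a $g$-semi-linear endomorphism of $\bcris^+\otimes D$. These form a group action because the $\nabla_j$ commute and $c$ is a cocycle. They commute with $\varphi$ because $\varphi(t)=pt$. Formula \eqref{eqtaylor} then holds in $\Xi$ for every $x\in\gm^*_\dR$. By transversality and \eqref{eqpower}, applied to $\nabla_c$, the action preserves $\bdr^+\otimes\gn=t^h\bdr^+\otimes V$. It therefore preserves
\[
V=(\bcris\otimes D)^{\varphi=1}\cap(\bdr^+\otimes V).
\]
It is continuous on $V$, which embeds in the Banach space $t^{-h}\Xi/t\Xi$.

For $x\in D$, the element $\sigma(x)=\sum_{a,b}y^{[a]}(-\fu)^{[b]}\nabla^{\underline a}N^bx$ of $\cO\bst\otimes V$ is $G_K$-invariant, since $g(1+y_i)=q^{-c_i(g)}(1+y_i)$. We have $\spe\circ\sigma=\mathrm{id}$ and $\nabla_j\sigma=\sigma\nabla_j$. This proves the first assertion. The second follows from \eqref{eqff} and Lem. \ref{lemtaylor}(4).
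\end{proof}

\subsection{Integrality of the connection}
Put $\ft=t/p\lambda$. By \cite[\S3.2]{Liu10}, $\ft$ lies in $\Ainf$, it satisfies $\varphi(\ft)=\tE\ft$, and $\varphi(\ft)$ generates $\mu\Ainf$. As $\ft\notin p\Ainf$, an element of $\Ainf$ which is divisible by $\ft^a$ in $\Ainf[1/p]$ is divisible by $\ft^a$ in $\Ainf$.

We have $\ft\,\ell(X)=\sum_n\varphi^n(\ft)X^{p^n}/p^n$. By Dwork's lemma its exponential has coefficients in $\Ainf$. Hence $\exp(\ft\,\ell(X))=1+\ft f(X)$ with $f\in X+X^2\Ainf[[X]]$. Substituting $X=\rho(Z)$ gives
\begin{equation}\label{eqkey}
(q^Z-1)/\ft=f(\rho(Z)).
\end{equation}

Suppose now that $\gm$ is transversal, or that it comes from a lattice. In either case $G_K$ acts on $V$ and preserves $\Xi$, so it preserves $\hN[1/p]$, where $\hN=E^h\hM$. Using \eqref{eqc}, choose $g_c$ with $c(g_c)=c$. For $x\in\gm^*$ and $a\in\NN^{(J)}$, put
\[
\Delta^ax=\sum_{c\le a}(-1)^{|a-c|}\binom acg_c(x)=\Bigl(\prod_j(q^{Z_j}-1)^{a_j}\Bigr)(\nabla)x,\qquad\Delta^{\{a\}}x=\ft^{-|a|}\Delta^ax .
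\]
Since $f$ is invertible for composition over $\Ainf$, \eqref{eqkey} gives
\begin{equation}\label{eqchange}
\Delta^{\{a\}}x=\sum_{b\ge a}f_{ab}\nabla^{\{b\}}x,\qquad\nabla^{\{a\}}x=\sum_{b\ge a}f'_{ab}\Delta^{\{b\}}x,\qquad f_{ab},f'_{ab}\in\Ainf .
\end{equation}
Here $b$ has the same support as $a$, and the terms of index $b$ lie in $E^{|b|-h}\bdr^+\otimes\gn$.

\begin{lemma}\label{lemdiff}
Let $x\in\gn$.
\begin{enumerate}
\item $\Delta^{\{a\}}x\in\hN[1/p]$ for all $a$.
\item Let $J'\subset J$ and $r\ge0$. If $p^rg_c(x)\in\hN$ for all $c\in\NN^{(J')}$, then $p^r\Delta^{\{a\}}x\in\hN$ and $p^r\nabla^{\{a\}}x\in\gn$ for all $a\in\NN^{(J')}$.
\item For $j\in J$ and $a\in\NN$, we have $\nu\varphi(\Delta_j^{\{a\}}x)=\nabla_j^a(\varphi(x)\bmod u)$ in $W(\bar k)\otimes_\oko D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Delta^ax=\sum_lb_lx_l$ in a basis $(x_l)$ of $\gn$, with $b_l\in\Ainf[1/p]$. For $n\ge1$, the $\varphi^n(x_l)$ form a basis of $\Xi$, and $\varphi^n(\Delta^ax)=\Delta^a(\varphi^nx)\in t^{|a|}\Xi$. So $\varphi^n(b_l)\in\Fil^{|a|}\bdr^+$ for all $n\ge1$. By \cite[Prop. 5.1.3]{Fon94}, this means that $\mu^{|a|}$ divides $\varphi(b_l)$, that is, $\ft^{|a|}$ divides $b_l$.

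(2) The first assertion follows from (1). The second series in \eqref{eqchange}, multiplied by $p^r$, then converges $E$-adically in $\hN$. It remains to see that $\gs_\dR[1/E]\cap\Ainf=\gs$. An element of this intersection lies in $\gs_\dR$, and $\theta$ maps it into $K\cap\cO_C=\cO_K$. Subtract a lift in $\gs$, divide by $E$, and repeat.

(3) By \eqref{eqdwork}, $\varphi(x)=\sum_nu^nd_n$ with $d_n\in D$, and the series converges for $|u|<|\pi|^{1/p}$. As $u^n\in\lfloor n/e\rfloor!\,\acris$, it also converges in $\bcris^+\otimes D$. The coefficients of $P(Z)=((q^Z-1)/t)^a$ lie in $\acris$ and tend to $0$, and $\nu(P)=Z^a$. Since $\varphi(\ft)=t/\varphi(\lambda)$, we get
\[
\varphi(\Delta_j^{\{a\}}x)=\varphi(\lambda)^a\sum_nP(\nabla_j)(u^nd_n)
\]
in $\bcris^+\otimes D$. Apply $\nu$, which kills $u$ and sends $\varphi(\lambda)$ to $1$.
\end{proof}

\begin{theorem}\label{thmconn}
The essential image of \eqref{eqfunctor} consists of the objects satisfying $(\mathrm I)$. These objects satisfy $(\mathrm S)$, and every $p\nabla_j$ preserves $\gm/u\gm$. Conversely, $(\mathrm I)$ follows from $(\mathrm I_m)$ if $m(p-1)\ge h$, and it follows from $(\mathrm S)$ if $e(h-1)<p-1$.
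\end{theorem}

\begin{proof}
\textbf{Part 1:} necessity. Let $\gm$ come from a lattice, so that $\hN$ is $G_K$-stable. Lem. \ref{lemdiff}(2) with $r=0$ gives $(\mathrm I)$, and hence transversality. The elements $\varphi(x)\bmod u$, for $x\in\gn$, span $p^h(\gm^*/u\gm^*)$. So Lem. \ref{lemdiff}(3) with $a=1$ gives $(\mathrm S)$. If $H_j$ is the matrix of $\nabla_j$ in a basis of $\gm/u\gm$, then $(\mathrm S)$ says that $p\varphi(H_j)$ is integral. Thus $pH_j$ is integral.

\textbf{Part 2:} sufficiency. Assume either $(\mathrm I_m)$ with $m(p-1)\ge h$, or $(\mathrm S)$ with $e(h-1)<p-1$. Put $z=E^m$ in the first case and $z=u$ in the second. Normalize the valuation $v$ on $\cO_C^\flat=\Ainf/p$ by $v(E)=1$. Then $v(u)=1/e$ and $v(\ft)=1/(p-1)$, so in both cases
\begin{equation}\label{eqineq}
v(\ft z)>h/(p-1).
\end{equation}
The object $\gm$ is transversal. By Prop. \ref{proprational}, we must show that $T=T(\gm)$ is $G_K$-stable.

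Fix $j\in J$, and consider the elements $g_c$ with $c\in\NN$ placed at the index $j$. Let $r\ge0$ be minimal such that $p^rg_c(\gn)\subset\hN$ for all these $c$. It exists because $G_K$ is compact and $\hN=\hN[1/p]\cap(W(C^\flat)\otimes T)$. Suppose that $r\ge1$. For $x\in\gn$ and $a\ge1$, Lem. \ref{lemdiff}(2) gives $p^r\nabla_j^{\{a\}}x\in\gn$. We claim that
\[
p^r\nabla_j^{\{a\}}x\in(p,z)\gn .
\]
Under $(\mathrm I_m)$ this holds because $\gn\cap E^m\gn_\dR=E^m\gn$. Under $(\mathrm S)$, Lem. \ref{lemdiff}(3) shows that all $\nu(\Delta_j^{\{b\}}x)$ lie in $W(\bar k)\otimes\gn$. By \eqref{eqchange}, so does $\nu(\nabla_j^{\{a\}}x)$, and the claim follows again.

Using \eqref{eqchange} once more, we obtain
\[
p^rg_c(x)=p^rx+\sum_{a\ge1}\binom ca\ft^a\,p^r\Delta_j^{\{a\}}x\in(p,\ft z)\hN .
\]
Let $X$ be the reduction modulo $p$ of the matrix of $p^rg_c$ in a basis of $\gm$. Since $g_c(E)/E$ is a unit, we have $v(X)\ge v(\ft z)$. By minimality of $r$, we can choose $c$ with $X\ne0$. Let $A$ be the matrix of $\varphi$. Then $Xg_c(A)=A\varphi(X)$, and $E^hA^{-1}$ is integral. Hence $v(X)+h\ge p\,v(X)$, which contradicts \eqref{eqineq}.

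So $r=0$, and $g_cT\subset T$. Equality holds because $\det g_c$ is a unit. The stabilizer of $T$ is thus a closed subgroup which contains $G_\infty$, and whose image under \eqref{eqc} contains every coordinate axis. By the cocycle relation, this image contains every element of finite support. The stabilizer is therefore $G_K$.

Finally, $(\mathrm I)$ implies $(\mathrm I_m)$ for all $m$, which completes the proof.
\end{proof}

\subsection{The bounds are optimal}
Objects of height $\le1$ are transversal, because $E\nabla_jx=\nabla_j(Ex)-\partial_j(E)x$ and $Ex\in\gm^*$. By Thm. \ref{thmconn}, they come from lattices as soon as $\gm^*/u\gm^*$ is stable under the $\nabla_j$.

\begin{example}\label{exkummer}
Fix $j\in J$. Let $\gk=\gs x_0\oplus\gs x_1$, with $\varphi(x_0)=x_0$ and $\varphi(x_1)=\tE x_1$. On $D(\gk)$ put $\nabla_jx_1=p^{-1}x_0$, and let all other values of the operators on the basis be zero. The lattice $\gk^*/u\gk^*=\langle x_0,px_1\rangle$ is stable, so $\gk$ comes from a semi-stable lattice. But $\nabla_j$ does not preserve $\gk/u\gk$. For $j\in I$, the representation is crystalline.

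The section of $D(\gk)$ has basis $x_0,\lambda x_1$, and $T(\gk)$ has basis $x_0,x_1/\ft$. By \eqref{eqtaylor},
\[
g(x_1/\ft)=\chi(g)^{-1}\bigl(x_1/\ft+c_j(g)x_0\bigr).
\]
Let $\alpha:\gk\to k[[u]]$ be the coefficient of $x_0$ modulo $p$. It commutes with $\varphi$. The kernel of the induced map $T(\alpha):T(\gk)\to\mathbb F_p$ is not $G_K$-stable.
\end{example}

\begin{lemma}\label{lemP}
Let $s\ge1$ be an integer with $s(p-1)\le e(h-1)$. There are an object $\gp$ of height $\le h-1$, coming from a crystalline lattice, and a $\varphi$-equivariant $\gs$-linear map $\beta:\gp\to k[[u]]$ with image $u^sk[[u]]$.
\end{lemma}

\begin{proof}
Write $E=u^e-pw$ with $w\in\gs^\times$. For $0<a<e$, let $\gp_a$ have basis $x',x$, with
\[
\varphi(x')=u^{e-a}x'+pw\,x,\qquad\varphi(x)=x'+u^ax .
\]
The determinant is $E$, so the height is $1$. On $D(\gp_a)$ put
\[
N=0,\qquad\nabla x=x\otimes\omega,\qquad\nabla x'=x'\otimes\varphi^*\omega,\qquad\omega=-\sum_{n\ge0}(\varphi^{2n})^*d\log w(0).
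\]
The form $\omega$ is closed and integral, and $(\varphi^2)^*\omega=\omega+d\log w(0)$. So $\nabla$ is integrable and commutes with $\varphi$. For $a=e$, let $\gp_e=\gs x$, with $\varphi(x)=Ex$, $N=0$ and $\nabla x=-x\otimes\sum_n(\varphi^n)^*d\log w(0)$.

Each $\gp_a$ satisfies $(\mathrm S)$, so it comes from a crystalline lattice. It has a quotient $k[[u]]x$ with $\varphi(x)=u^ax$. Write $s(p-1)$ as a sum of at most $h-1$ integers in $[1,e]$, and let $\gp$ be the tensor product of the corresponding $\gp_a$. It has a quotient $k[[u]]x$ with $\varphi(x)=u^{s(p-1)}x$. Send $x$ to $u^s$.
\end{proof}

\begin{theorem}\label{thmsharp}
If $e(h-1)\ge p-1$, then some object of $\Mod^h_\gs(\varphi,N,\nabla)$ satisfies $(\mathrm S)$ but not $(\mathrm I)$. If $m(p-1)<h$, then some object satisfies $(\mathrm I_m)$ but not $(\mathrm I)$. When $k$ is imperfect, both can be chosen with $N=0$.
\end{theorem}

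\begin{proof}
Take $(s,z)=(1,u)$ in the first case and $(s,z)=(em,E^m)$ in the second. Let $\gp$ and $\beta$ be as in Lem. \ref{lemP}. Let $\gk$ be as in Example \ref{exkummer}, with $j\in I$ if $I\ne\emptyset$. Then $\gm_1=\gp\otimes\gk$ comes from a lattice with weights in $[0,h]$. Put
\[
\gm=\{(x,b)\in\gm_1\oplus\gs:\ (\beta\otimes\alpha)(x)=b\bmod p\},\qquad\gm_0=\gm_1\oplus p\gs .
\]
If $(x_l)$ is a basis of $\gm_1$, then $\gm$ has a basis consisting of $(0,p)$ and elements $(x_l,b_l)$ with $b_l\in z\gs$. We have $\gm[1/p]=\gm_0[1/p]$, and $\OEE\otimes\gm$ is \'etale, being the kernel of a map of \'etale $\varphi$-modules. So $\gm$ has height $\le h$. With the operators of $\gm_0$, it is a transversal object.

The modules $\gm$ and $\gm_0$ have the same image in $(\gm_0/z\gm_0)[1/p]$, and $\gm_0$ satisfies $(\mathrm S)$ and $(\mathrm I)$. In the first case $\gm$ therefore satisfies $(\mathrm S)$. In the second it satisfies $(\mathrm I_m)$, because the $\nabla_j^{\{a\}}$ preserve $E^m\gn_\dR$ by \eqref{eqpower}.

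On the other hand, $T(\gm)\subset T(\gm_1)\oplus\Zp$ is the inverse image of the graph of $T(\beta)\otimes T(\alpha)$. If it were $G_K$-stable, this non-zero pure tensor would be $G_K$-invariant. Then $G_K$ would preserve the line spanned by $T(\alpha)$, contrary to Example \ref{exkummer}. So $\gm$ does not satisfy $(\mathrm I)$, by Prop. \ref{proprational} and Thm. \ref{thmconn}.
\end{proof}

\section{Breuil-Kisin modules and prismatic $F$-crystals}\label{sec6}
In this section, we assemble the operators $\nabla^{\{a\}}$ into a descent datum and prove Thm. \ref{intro3}.

\subsection{Self-products of the Breuil-Kisin prism}
Give $\cO_K$ the log structure $\cO_K\setminus\{0\}$, and consider its strict absolute log prismatic site \cite[\S2.1]{DLMS}. An \emph{effective $F$-crystal} is a vector bundle $\mathcal F$ on this site, with a map $\varphi^*\mathcal F\to\mathcal F$ which becomes bijective after inverting the prismatic ideal.

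The prism $(\gs,(E))$, with the log structure generated by $u$, is an object of the site. By formal \'etaleness, a map from it to an object $B$ amounts to a choice of lifts of $\pi$ and of each $t_i$ to the log structure of $B$, all killed by $\delta_{\log}$. For a single element, such lifts are represented by a completely faithfully flat prismatic envelope over $B$ \cite[Prop. 3.13]{BS22}. The coproduct of $B$ and $\gs$ is the completed tensor product of these envelopes over $J$. Hence $\gs$ covers the final object, as in the case of finite $I$, and its self-coproduct is
\[
\gs^{(1)}=\gs[Y_j:j\in J]\{z_j:j\in J\}^\wedge,\qquad z_j=(Y_j-1)/\tE,\quad\varphi(Y_j)=Y_j^p .
\]
The second structure map $p_2$ sends $t_j$ to $t_jY_j$. The triple coproduct $\gs^{(2)}$ has two such families of variables. These rings are complete and completely flat over the noetherian ring $\gs$, hence flat. By flat descent, an effective $F$-crystal is a Breuil-Kisin module with a $\varphi$-equivariant descent datum over $\gs^{(1)}$.

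For $g\in G_K$, the pair $(\iota,g\iota)$ defines $\ev_g:\gs^{(1)}\to\Ainf$, with $\ev_g(Y_j)=q^{c_j(g)}$. The value $\ev_g(b)$ is continuous in $g$ for each $b$. The map $\nu\circ\ev_g$ kills the $z_j$, so it is independent of $g$. Similarly, $(\iota,g\iota,gg'\iota)$ defines a map $\gs^{(2)}\to\Ainf$.

\begin{lemma}\label{leminj}
For $r=1,2$, the evaluation map $\gs^{(r)}\to\mathrm{Map}(G_K^r,\Ainf)$ is injective.
\end{lemma}

\begin{proof}
The source is $E$-adically separated and the target has no $E$-torsion, so it suffices to work modulo $E$. Let $z=(Y-1)/\tE$ be one of the variables. For $n\ge1$, we have $\varphi^n(\tE)\varphi^n(z)=Y^{p^n}-1$, and $\varphi^n(\tE)$ is $p$ times a unit modulo $E$. So $\varphi^n(z)\equiv0$. Since $\delta^n(z)$ is a rational polynomial without constant term in $z,\varphi(z),\dots$, it follows that $p\,\delta^{n+1}(z)\equiv-\delta^n(z)^p$ for all $n\geq 0$. Thus $\gs^{(r)}/E$ is a quotient of the completed PD polynomial ring over $\cO_K$ in the variables $z$.

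Modulo $E$, evaluation sends $z_j$ to $c_j(g)\,\theta(\mu/\tE)$, and $\theta(\mu/\tE)$ has valuation $1/(p-1)$. An element of the PD polynomial ring thus becomes a restricted power series in the coordinates of $(\mathbb Z_p^J)^r$. By \eqref{eqc}, it is evaluated at all points of this space. If all the values vanish, then all its coefficients vanish.
\end{proof}

The next element is the prismatic logarithm of $Y_j$, in the sense of \cite[\S2.5]{BL22}.

\begin{lemma}\label{lemlog}
There is $w_j\in\gs^{(1)}$ with $\varphi(w_j)=\tE w_j$ and $\ev_g(w_j)=c_j(g)\ft$.
\end{lemma}

\begin{proof}
The element $Y_j^{p^n}-1$ is divisible by the pairwise coprime elements $\tE,\dots,\varphi^n(\tE)$ of $\gs$. By flatness it is divisible by their product $p^n\tE\varphi(\lambda_n)$. Let $w_{j,n}$ be the quotient, so that $\varphi(w_{j,n})=\tE w_{j,n+1}$. By the binomial formula, $w_{j,n}$ converges $p$-adically to $\log(Y_j)/p\lambda$ in each $(\gs^{(1)}/E^m)[1/p]$. As $\gs^{(1)}/E^m$ has no $p$-torsion, the sequence converges $(p,E)$-adically in $\gs^{(1)}$. Its limit has the stated properties.
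\end{proof}

\subsection{The descent datum}

\begin{theorem}\label{thmprism}
Evaluation at $\gs$ and $\Ainf$ is an equivalence from effective $F$-crystals to Breuil-Kisin $G_K$-modules, and hence to $\Rep_\Zp^{\st,\ge0}(G_K)$.
\end{theorem}

\begin{proof}
Base change of a descent datum along the maps $\ev_g$ gives a continuous action on $\hM$ which commutes with $\varphi$. It satisfies the axioms of Def. \ref{defGK}, because $\ev_g=\ev_1$ for $g\in G_\infty$ and $\nu\circ\ev_g=\nu\circ\ev_1$ for all $g$. The functor is fully faithful by Lem. \ref{leminj}.

Conversely, let $\gm$ be a Breuil-Kisin $G_K$-module of height $\le h$. By Thm. \ref{thmGK} it comes from a semi-stable lattice, so it carries the operators $\nabla_j$. By Lem. \ref{lemdiff}(2), $\nabla^{\{a\}}x\in\gn$ for all $x\in\gn$ and $a\in\NN^{(J)}$. This family tends to $0$. Indeed, $\nabla^{\{a\}}x\in E^{|a|-h}\gn$ for $|a|\geq h$. For bounded $|a|$, it tends to $0$ modulo each power of $E$, because the $\nabla_j$ commute and tend to $0$ pointwise.

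Define $\gamma_a$ by $\prod_j\exp(w_j\,\ell(X_j))=\sum_a\gamma_aX^a$. Since $w_j\lambda_n=\varphi^n(w_j)/p^n$, Dwork's lemma gives $\gamma_a\in\gs^{(1)}$. Put
\[
\varepsilon(x)=\sum_a\gamma_a\otimes\nabla^{\{a\}}x\in\gs^{(1)}\otimes_\gs\gn .
\]
Suppose that $c(g)$ has finite support. Applying $\ev_g$ and substituting $X_j=\rho(Z_j)$ turns the generating series into $\prod_jq^{c_j(g)Z_j}$. So $\ev_g(\varepsilon(x))=g(x)$. By continuity this holds for all $g$.

Take a basis $(x_l)$ of $\gm$. Let $X$ be the matrix of the elements $\varepsilon(E^hx_l)$ in the basis $(E^hx_l)$, multiplied by the unit $(E/p_2(E))^h$. Then $\ev_g(X)$ is the matrix of $g$ on $\hM$. By Lem. \ref{leminj}, $X$ is compatible with $\varphi$ and satisfies the cocycle condition. It restricts to the identity on the diagonal, so it is invertible. Thus $X$ is a descent datum which induces the given action.
\end{proof}

\end{document}
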